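\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem*{remn}{Remark on notation}
\numberwithin{equation}{section}

\newcommand{\Bs}{B_\bullet}
\newcommand{\Bi}{B_\infty}
\newcommand{\op}{\mathbin{\triangleright}}
\newcommand{\inv}{^{-1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ab}{^{\mathrm{ab}}}
\let\s=\sigma
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title{Free families of parenthesized braids}
\author{Claude}
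\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $\Bs$ of parenthesized braids carries a left self-distributive operation, and each of its elements is known to generate a free system of rank one. We determine which elements belong to a larger free family. Either an element is degenerate, in an explicit sense, and it satisfies a non-trivial relation with every other element, or it belongs to an infinite free family. That family is also free for the augmented structure of $\Bs$, and it can be chosen inside Artin's group $\Bi$ if the element is an ordinary braid. We also show that the braids $\s_1^{4i-1}$, $i\in\ZZ$, form a free family. This disproves the conjecture that $\Bi$ contains no free self-distributive system on two generators.
\end{abstract}

\maketitle

This paper is about free subsystems of the group $\Bs$ of parenthesized braids \cite{Bri,Dhe}. This group is generated by Artin's group $\Bi=\langle\s_1,\s_2,\dots\rangle$ and Thompson's group $F=\langle a_1,a_2,\dots\rangle$. If $\partial$ is the endomorphism that adds $1$ to all indices, the formulas
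\[
x\op y=x\cdot\partial y\cdot\s_1\cdot\partial x\inv,\qquad x\circ y=x\cdot\partial y\cdot a_1
\]
make $\Bs$ an augmented LD-system, or ALD-system. This means that we have
\[
x\op(y\op z)=(x\op y)\op(x\op z)=(x\circ y)\op z,\qquad x\op(y\circ z)=(x\op y)\circ(x\op z),
\]
the first equality being the law LD. Dehornoy proved that every element of $\Bs$ generates a free LD-system \cite{Dhe}, and later that it generates a free ALD-system \cite{Dhj}. Both results concern rank one. Here we find all elements for which the rank can be increased, and we show that it can then be made infinite.

Call a subset of $\Bs$ a \emph{free family} if it freely generates an LD-system. Our first result is that the braids $\dots,\s_1^{-5},\s_1\inv,\s_1^3,\s_1^7,\dots$ form a free family (Proposition~\ref{P:Two}). Neither the rank nor the number of strands can be improved. Our main result (Proposition~\ref{P:Main}) is a dichotomy. The group $\Bs$ acts on the fundamental group of a punctured half-strip, and we call $x$ \emph{degenerate} if the images of the first loop under $x$, $x\op x$, $x\op(x\op x),\dots$ escape to infinity. A degenerate element belongs to no free pair. Every other element belongs to an infinite free family, which may be taken in $\Bi$ if the element is in $\Bi$. Moreover, every free family freely generates an ALD-system (Proposition~\ref{P:ALD}).

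The rank one result for $\Bi$ goes back to \cite{Dfb}. Free LD-systems of higher rank have been realized in groups built for this purpose, by Larue \cite{Lrb} and by Dehornoy with charged braids \cite{Dfn}. More recently, Brooke-Taylor, Cramer and Miller Edwards realized rank two with elementary embeddings, under a large cardinal hypothesis \cite{BCM}. For $\Bi$ itself it was conjectured that no free LD-system with two generators exists \cite{Dhk}; see \cite{Dja} for a survey. For $\Bs$, it is asked in \cite[Section~4]{Dhe} whether $1,a_1,\dots,a_{r-1}$ form a free family. For $r\ge2$ they do not, as $a_1\op1=1\op(1\op1)$ holds. Our results show that $1$ belongs to no free pair at all.

Our method is to add to $x$ generators of the form $\kappa^ix$, and to recover a term from the conjugates of $\kappa$ that occur in its value. We use Dehornoy's theory of free LD-systems \cite{Dgd}, Larue's argument for $\s_1$-positive braids \cite{Lra,CrP}, and an identity of group conjugation found in \cite{DKM,Lrb}. Sections~\ref{S:Prelim} and~\ref{S:Two} suffice to disprove the conjecture.

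\begin{remn}
Our $x\op y$ is the $x\lceil y\rceil$ of \cite{Dhe}. Missing parentheses go on the right. We put $x^{[1]}=x$, $x^{[n+1]}=x\op x^{[n]}$, and $u*h=u\cdot\partial h\cdot u\inv$. The closure of $\{x\}$ under $\op$ is denoted by $A(x)$. Automorphisms act on the left.
\end{remn}

\section{Terms, loops and arcs}\label{S:Prelim}

We collect the algebraic and topological tools used in the sequel.

\subsection{Free LD-systems}

In an LD-system, write $u\sqsubset v$ if $v=(\cdots(u\op w_1)\op\cdots)\op w_p$ holds with $p\ge1$. Left translations preserve $\sqsubset$. For a possibly empty sequence $c=(c_1,\dots,c_k)$, put $c\op w=c_1\op\cdots\op c_k\op w$. An \emph{expansion} of a term is obtained by repeatedly replacing a subterm $T_1\op(T_2\op T_3)$ with $(T_1\op T_2)\op(T_1\op T_3)$.

\begin{prop}[\cite{Dgd}, Chapter~V]\label{P:LD}
(i) LD-equivalent terms have a common expansion.

(ii) For $u,v$ in a free LD-system, exactly one of the following holds: $u=v$; $u\sqsubset v$; $v\sqsubset u$; or $u$ and $v$ \emph{clash}, meaning that $c\op\xi\sqsubseteq u$ and $c\op\xi'\sqsubseteq v$ hold for some sequence $c$ and distinct generators $\xi,\xi'$.

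(iii) In an LD-system generated by $u$, each $w$ satisfies $w\op u^{[m]}=u^{[m+1]}$ for $m$ large.
\end{prop}

\begin{lemm}\label{L:Pair}
If $\{x,y\}$ is a free pair, then $x,\ y\op x,\ y\op y\op x,\dots$ form a free family.
\end{lemm}

\begin{proof}
Call these elements $b_0,b_1,\dots$, and consider the morphism mapping the generator $\xi_i$ of a free LD-system to $b_i$. It preserves $\sqsubset$. For $i<i'$, the elements $b_i$ and $b_{i'}$ clash, the witnessing sequence consisting of $i$ copies of $y$. So the morphism preserves clashes as well, and it is injective by Proposition~\ref{P:LD}(ii).
\end{proof}

By \cite{Dhe}, $(\Bs,\op)$ is left cancellative, each $A(x)$ is free, and $\Bi\cap F$ is trivial. For a sequence $c$ in $\Bs$, put $\Sh(c)=c_1\cdot\partial c_2\cdots\partial^{k-1}c_k$. Positive braids $\alpha$ of $B_k$ act on sequences of length $k$, with $\s_i$ replacing $(c_i,c_{i+1})$ by $(c_i\op c_{i+1},c_i)$, and we have
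\begin{equation}\label{E:Act}
\Sh(c\cdot\alpha)=\Sh(c)\,\alpha,\qquad (c\cdot\alpha)\op w=c\op w .
\end{equation}

\subsection{The action on a free group}

Let $\Sigma$ be the half-strip $[\frac12,\infty)\times[-1,1]$ with a Cantor set removed from a small disk $D_i$ around each point $(i,0)$, $i\ge1$. As in \cite[Section~5]{Dhe}, each disk $D_\nu$ contains a sequence of disks $D_{\nu,1},D_{\nu,2},\dots$, so the disks are indexed by the nonempty finite sequences $\nu$ of positive integers. The boundary of $\Sigma$ is a line, so $\FF=\pi_1(\Sigma)$ is the set of homotopy classes of paths with both ends on the boundary. It is free on \emph{letters} $t_\nu$, where $t_\nu$ leaves the bottom side, turns clockwise around $D_\nu$, and returns.

The group $\Bs$ acts faithfully on $\FF$, through orientation preserving homeomorphisms of $\Sigma$, by
\begin{align*}
\s_i&:\ t_{i,\nu}\mapsto t_{i+1,\nu},\quad t_{i+1,\nu}\mapsto t_{i+1}\inv t_{i,\nu}t_{i+1},\\
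a_i&:\ t_i\mapsto t_it_{i+1},\quad t_{i,1,\nu}\mapsto t_{i,\nu},\quad t_{i,k+1,\nu}\mapsto t_{i+1,k,\nu},\quad t_{k,\nu}\mapsto t_{k+1,\nu}\ \ (k>i).
\end{align*}
Here $\nu$ may be empty, and all other letters are fixed. This is the representation of \cite[Section~5]{Dhe} composed with the automorphism $\s_i\mapsto\s_i\inv$, $a_i\mapsto a_i$ of $\Bs$.

Let $E_i$ be generated by the letters $t_{i,\nu}$. We put
\[
\FF_m=E_1*\cdots*E_m,\qquad \Pi_m=t_1\cdots t_m,\qquad \FF^0=\langle t_1,t_2,\dots\rangle .
\]
The group $\Bi$ acts faithfully on $\FF^0$, which is the fundamental group of the half-strip with each $D_i$ replaced by one puncture. We also write $\partial$ for the shift $t_{i,\nu}\mapsto t_{i+1,\nu}$. Then $\partial g$ fixes $E_1$ pointwise and maps $\partial\omega$ to $\partial(g(\omega))$. In particular we have
\begin{equation}\label{E:Crit}
(c\op w)(t_1)=\Sh(c)\bigl(\partial^k(w(t_1))\bigr)\qquad\text{for $c$ of length $k$.}
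\end{equation}
Let $\deg g$ be the exponent sum of $g$ in the $a_i$'s. For $m$ large, $g$ maps $\Pi_m$ to $\Pi_{m+\deg g}$, and it maps $\partial^m\omega$ to $\partial^{m+\deg g}\omega$ for all $\omega$.

\subsection{Simple arcs}

We use the standard facts on isotopies and geodesic representatives of arcs and curves \cite[Chapter~1]{FM}. Each use involves a compact part of $\Sigma$ only.

Call $\omega\ne1$ \emph{simple} if it is the class of an embedded arc. This arc cuts $\Sigma$ into a bounded side and an unbounded side. Let $\In(\omega)$ and $\Out(\omega)$ be their fundamental groups, the second one being based far to the right on the bottom side. Similarly, if $\omega$ is freely homotopic to a simple closed curve, let $\Ext(\omega)$ be the fundamental group of the side of that curve containing the boundary. These subgroups are equivariant under $\Bs$, and $\Ext(\omega)$ depends only on the conjugacy class of $\omega$. For $\omega=t_{a+1}\cdots t_b$ with $0\le a<b$, we have
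\begin{gather*}
\In(\omega)=E_{a+1}*\cdots*E_b,\qquad \Out(\omega)=\omega\inv\FF_a\,\omega*\partial^b\FF,\\
\Ext(\omega)=\FF_a*\langle\omega\rangle*\partial^b\FF,\qquad \Out(\Pi_b\Pi_a\inv)=\FF_a*\partial^b\FF .
\end{gather*}

Let $\theta_M$ be the vertical segment with abscissa $M+\frac12$, oriented downwards. Its class is $\Pi_M$. The paths to the right of $\theta_M$ with both ends on the bottom side give the subgroup $\partial^M\FF$. Those with both ends on the top side give $\Pi_M\,\partial^M\FF\,\Pi_M\inv$.

\begin{lemm}\label{L:Sides}
Let $\omega$ be simple.

(i) If $\omega$ lies in $\partial^M\FF$, then $\In(\omega)\subseteq\partial^M\FF$.

(ii) If $\omega$ lies in $\Pi_M\,\partial^M\FF\,\Pi_M\inv$, then $\FF_M\subseteq\Out(\omega)$.

(iii) If $\omega$ lies in $\FF_M$, then $\partial^M\FF\subseteq\Out(\omega)$.
\end{lemm}

\begin{proof}
Choose a hyperbolic metric for which the boundary and $\theta_M$ are orthogonal geodesics. In each case $\omega$ is represented by a path on one side of $\theta_M$, with both ends on one boundary interval of that side. By convexity, so is its geodesic representative, which is embedded. The bounded side of this geodesic lies on the same side of $\theta_M$, and the inclusions follow.
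\end{proof}

\section{A free family of two-strand braids}\label{S:Two}

We give a criterion for the elements $\kappa^ix$ to form a free family, and we apply it to $x=\s_1\inv$.

\subsection{A freeness criterion}

Fix $x$ and $\kappa$ in $\Bs$. For a sequence $c$ of length $k$ in $A(x)$, put $\kappa_c=\Sh(c)\cdot\partial^k\kappa\cdot\Sh(c)\inv$. Thus we have $u*\kappa_c=\kappa_{(u,c)}$.

\begin{defi}\label{D:Indep}
Let $R$ be $\ZZ$ or $\ZZ/2$. We say that $\kappa$ is \emph{$R$-independent over $x$} if every equality
\begin{equation}\label{E:Rel}
\kappa_{c^1}^{\epsilon_1}\cdots\kappa_{c^r}^{\epsilon_r}=w'w\inv\qquad(w,w'\in A(x),\ \epsilon_i=\pm1)
\end{equation}
implies $w=w'$ and $\sum_i\epsilon_i[c^i\op x]=0$ in the free $R$-module with basis $A(x)$.
\end{defi}

\begin{prop}\label{P:Crit}
If $\kappa$ is $\ZZ$-independent over $x$, the elements $\kappa^ix$, $i\in\ZZ$, are distinct and form a free family. If $\kappa$ is $\ZZ/2$-independent over $x$, then $\{x,\kappa x\}$ is a free pair.
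\end{prop}

\begin{proof}
Consider terms in variables $\xi_i$, with $i$ in $\ZZ$ or in $\{0,1\}$ respectively. The \emph{value} of a term $T$ is its image under $\xi_i\mapsto\kappa^ix$. Let $\overline T$ be its image under $\xi_i\mapsto x$. The definition of $\op$ gives
\begin{equation}\label{E:Cocycle}
(gu)\op(hv)=g\cdot(u*h)\cdot\bigl((u\op v)*g\bigr)\inv\cdot(u\op v).
\end{equation}
By induction, the value of $T$ is $\pi(T)\overline T$, where $\pi(T)$ is a formal product of factors $\kappa_c^{\pm1}$. Let $\lambda(T)$ be the corresponding sum of the $\pm[c\op x]$. If $A(x)$ acts on the module by $u[w]=[u\op w]$, we have
\[
\lambda(\xi_i)=i[x],\qquad \lambda(T)=\lambda(T_1)+\overline T_1\lambda(T_2)-\overline T\lambda(T_1)\quad\text{for }T=T_1\op T_2 .
\]
Hence $\lambda(T)=\sum_\ell i_\ell\Lambda_\ell$. Here $\ell$ ranges over the leaves of $T$, the variable at $\ell$ is $\xi_{i_\ell}$, and $\Lambda_\ell$ depends only on $\ell$ and on the shape of $T$.

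Define the \emph{cut} $q_\ell\in A(x)$ of $T$ at $\ell$ inductively. It is $x$ if $T$ is a variable. It is the cut of $T_1$ if $\ell$ is in $T_1$, and $\overline T_1\op q$ if $\ell$ is in $T_2$ and has cut $q$ there. By induction, the cuts form from left to right a $\sqsubset$-increasing chain ending with $\overline T$. So they are pairwise distinct.

The length of the rightmost branch of a term is an LD-invariant. It defines a \emph{height} on $A(x)$, which every left translation raises by $1$. The recursion for $\lambda$ then shows that $\Lambda_\ell$ is $[q_\ell]$ plus a combination of elements of larger height. Therefore the $\Lambda_\ell$'s are linearly independent: in a non-trivial combination, the cuts of least height cannot cancel.

Now let $T$ and $T'$ have the same value. Then $\pi(T')\inv\pi(T)=\overline{T'}\,\overline T{}\inv$ holds, so independence gives $\overline T=\overline{T'}$ and $\lambda(T)=\lambda(T')$. Since $A(x)$ is free, the shapes of $T$ and $T'$ have a common expansion. Performing the same expansions on $T$ and $T'$ does not change their values, so we may assume that they have the same shape. Then $\lambda(T)=\lambda(T')$ forces $T=T'$.
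\end{proof}

\subsection{Special braids}

The elements of $A(1)$ are called \emph{special} braids. Let $W$ be the quotient of $\FF^0$ by the relations $t_i^2=1$. The group $\Bi$ acts on $W$. The next lemma is Larue's argument \cite{Lra}, applied to a free product as in \cite{CrP}.

\begin{lemm}\label{L:Special}
If $s,s'$ are distinct special braids, then $s(t_1)$ and $s'(t_1)$ have distinct images in $W$.
\end{lemm}

\begin{proof}
By Proposition~\ref{P:LD}(ii) we may assume $s'\sqsubset s$. Then $s\inv s'$ has an expression in which $\s_1\inv$ occurs and $\s_1$ does not. Let $\Omega$ be the set of elements of $W$ whose reduced word begins with $t_1$. For $i\ge2$, the automorphisms $\s_i^{\pm1}$ preserve $\Omega$ and fix $t_1$. The automorphism $\s_1\inv$ fixes $(t_1t_2)^k$, maps $(t_1t_2)^kt_1$ to $(t_1t_2)^{k+1}t_1$, and fixes $t_3,t_4,\dots$ So it maps $\Omega$ into $\Omega\setminus\{t_1\}$. Hence $s\inv s'$ does not fix $t_1$.
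\end{proof}

\subsection{Powers of $\s_1$}

\begin{prop}\label{P:Two}
The braids $\s_1^{4i-1}$, $i\in\ZZ$, form a free family.
\end{prop}

\begin{proof}
We show that $\kappa=\s_1^4$ is $\ZZ$-independent over $x=\s_1\inv$. The braid relations give
\[
(\partial s\cdot\s_1\inv)\op(\partial s'\cdot\s_1\inv)=\partial(s\op s')\cdot\s_1\inv .
\]
So $s\mapsto\partial s\cdot\s_1\inv$ is an isomorphism of $A(1)$ onto $A(x)$.

Define $U:\FF^0\to\Bi$ by $U(t_i)=\s_i\cdots\s_2\s_1^2\s_2\inv\cdots\s_i\inv$. It is an isomorphism onto the group of pure braids that become trivial when the first strand is removed \cite{Bir}. In particular its image meets $\partial\Bi$ trivially. One checks on generators that
\[
\partial\beta\cdot U(\omega)\cdot\partial\beta\inv=U(\beta(\omega)),\qquad \s_1\inv\cdot\partial(U(\omega))\cdot\s_1=U(\partial\omega).
\]
Hence $(\partial s\cdot\s_1\inv)*U(\omega)$ is $U(s(\partial\omega))$. As $\kappa$ is $U(t_1^2)$, Formula~\eqref{E:Crit} gives $\kappa_c=U(s(t_1)^2)$, where $s$ is the special braid defined by $c\op x=\partial s\cdot\s_1\inv$.

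In an equality~\eqref{E:Rel}, the left side lies in the image of $U$ and the right side lies in $\partial\Bi$. So both sides are trivial. We obtain $w=w'$, and a relation $\prod_is_i(t_1)^{2\epsilon_i}=1$ in the kernel of $\FF^0\to W$. By the Reidemeister--Schreier method, the abelianization of this kernel is free abelian, with one basis element for each conjugate $\omega t_m\omega\inv$ in $W$, namely the class of $\omega t_m^2\omega\inv$. By Lemma~\ref{L:Special}, distinct special braids give distinct basis elements. Thus $\sum_i\epsilon_i[c^i\op x]$ is zero.
\end{proof}

\section{Degenerate parenthesized braids}\label{S:Deg}

We now describe the obstruction. From here to the end of Section~\ref{S:Main}, we fix $x$ in $\Bs$.

\subsection{The orbit of the first loop}\label{S:Orbit}

Let $j$ be the injective endomorphism $\omega\mapsto x(\partial\omega)$ of $\FF$, and let $X_n=\Sh(x,\dots,x)$ with $n$ entries. As $X_{n+1}$ and $X_n$ agree on $\FF_n$, they define an injective endomorphism $\Xi$ of $\FF$, and $\Xi\partial=j\Xi$ holds. We put
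\[
e_m=\Xi(t_m),\quad P_m=e_1\cdots e_m,\quad Y_m=\Xi(\FF_m),\quad L_m=\langle e_1,\dots,e_m\rangle,\quad L=\Xi(\FF^0).
\]
Then we have $e_{m+1}=j(e_m)$, $\FF=Y_m*j^m\FF$ and $L=L_m*j^mL$. Put $d=1+\deg x$. For $M$ large, we have
\begin{equation}\label{E:Far}
j\partial^M=\partial^{M+d},\qquad \Pi_{M+d}=e_1\,j(\Pi_M).
\end{equation}
If $d\le0$, this implies $\partial^M\FF\subseteq j^n\FF$ for all $n$.

For $\beta$ in $B_n$, put $\iota(\beta)=X_n\beta X_n\inv$. This does not depend on $n$, because $\beta$ commutes with $\partial^n\Bs$. The element $\iota(\beta)$ fixes $j^n\FF$ pointwise, and we have $\iota(\beta)\Xi=\Xi\beta$.

\begin{lemm}\label{L:Iota}
The map $s\mapsto\iota(s)x$ is an isomorphism of $A(1)$ onto $A(x)$. If $c$ is the image of a sequence $c^0$ of $k$ special braids, and $\beta_c$ denotes $\Sh(c^0)$, then $\Sh(c)=\iota(\beta_c)X_k$.
\end{lemm}

\begin{proof}
We have $x*\iota(\beta)=\iota(\partial\beta)$ and $x\op x=\iota(\s_1)x$. With~\eqref{E:Cocycle}, these equalities give $(\iota(s)x)\op(\iota(s')x)=\iota(s\op s')x$. The first one also gives the formula for $\Sh(c)$.
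\end{proof}

We write $j_c$ for the endomorphism $\Sh(c)\partial^k=\iota(\beta_c)j^k$ of $\FF$. Note that $x^{[n]}$ is $\iota(\s_{n-1}\cdots\s_1)x$, so $x^{[n]}(t_1)$ is $e_n$.

\begin{defi}\label{D:Deg}
We say that $x$ is \emph{degenerate} if, for every $m$, the element $x^{[n]}(t_1)$ lies in $\partial^m\FF$ for all large $n$.
\end{defi}

Since $e_n$ is not in $j^n\FF$, a degenerate element satisfies $d\ge1$.

\begin{exam}\label{X:Powers}
For $x=\s_1^m$, the map $j$ sends $t_1$ to $\s_1^m(t_2)$ and $t_i$ to $t_{i+1}$ for $i\ge2$, while $e_1$ is $\s_1^{m-1}(t_2)$. Now $\s_1^l(t_2)$ involves $t_1$ unless $l=0$. So, for $m\ne0,1$, every $e_n$ involves $t_1$. For $m=0,1$ we find $e_n=t_{n+m}$. Thus $\s_1^m$ is degenerate exactly for $m=0$ and $m=1$.
\end{exam}

\subsection{A relation satisfied with every element}

The high right powers of a degenerate element all act in the same way on a given element of degree $0$.

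\begin{lemm}\label{L:Delta}
Assume that $x$ is degenerate. There is an endomorphism $\delta$ of the group of elements of degree $0$ such that each such element $h$ satisfies, for $n$ large, $w*h=\delta(h)$ for all $w$ in $A(x^{[n]})$.
\end{lemm}

\begin{proof}
The element $x*h$ fixes $\Xi(E_1)$ pointwise. Having degree $0$, it also fixes some $\partial^M\FF$ pointwise. By Lemma~\ref{L:Sides}(i), there is $m_0$ such that $\Xi(E_m)=\In(e_m)$ is included in $\partial^M\FF$ for $m\ge m_0$. Put $\rho=\iota(\s_{m_0-1}\cdots\s_1)$ and $\delta(h)=\rho\,(x*h)\,\rho\inv$. Then $\delta(h)$ fixes $\Xi(E_m)$ pointwise for all $m\ge m_0$.

It follows that $\delta(h)$ commutes with $\iota(\s_m)$ for $m\ge m_0$. Indeed, $\FF$ is the free product of $\In(e_me_{m+1})$ and $\Out(e_me_{m+1})$. Both elements preserve both factors, $\delta(h)$ is trivial on the first one, and $\iota(\s_m)$ is trivial on the second one.

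The elements of $A(1^{[n]})$ have the form $\partial^{n-1}s\cdot\s_{n-1}\cdots\s_1$. So, for $n\ge m_0$, every $w$ in $A(x^{[n]})$ is $\iota(\alpha)\rho x$ with $\alpha$ in $\partial^{m_0-1}\Bi$. Hence $w*h$ is $\delta(h)$. Being the eventual value of the morphisms $h\mapsto x^{[n]}*h$, the map $\delta$ is a morphism.
\end{proof}

\begin{prop}\label{P:Deg}
If $x$ is degenerate, then $\{x,y\}$ is a free pair for no $y$ in $\Bs$.
\end{prop}

\begin{proof}
Put $d'=1+\deg y$ and $r=1+|d'|$. Let $y'$ be a $\circ$-product of $d$ copies of $y$ followed by $r$ copies of $x$, and let $x'$ be a $\circ$-product of $r+d'$ copies of $x$. As $1+\deg$ is additive under $\circ$, the element $g=y'x'{}\inv$ has degree $0$. For $n$ large, put
\[
u=x^{[n+r+d']},\qquad v=y\op\cdots\op y\op x^{[n+r]}\quad(d\text{ copies of }y),\qquad w=u^{[m]},
\]
where $m$ is also large. We have $v=y'\op x^{[n]}=g\cdot u\cdot\partial g\inv=b\,u$, where $b=g\,\delta(g)\inv$ does not depend on $n$. We claim that
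\begin{equation}\label{E:Larue}
((u\op v)\op v)\op(u\op w)=(u\op v)\op((v\op u)\op w).
\end{equation}
This is the identity of \cite{DKM,Lrb}, which holds for conjugation in every group.

By~\eqref{E:Cocycle} and Lemma~\ref{L:Delta}, for $n$ large we have
\[
(h_1w_1)\op(h_2w_2)=h_1\,\delta(h_2)\,\delta(h_1)\inv\,(w_1\op w_2)
\]
for all $w_1,w_2$ in $A(u)$ and all $h_1,h_2$ in any prescribed finite set of elements of degree $0$. Put $b_i=\delta^i(b)$. The left factors of $u\op v$, $(u\op v)\op v$, $v\op u$ and $(v\op u)\op w$ are then
\[
b_1,\qquad b_1^2b_2\inv,\qquad b_0b_1\inv,\qquad b_0b_1\inv b_2b_1\inv .
\]
Both sides of~\eqref{E:Larue} get the left factor $b_1^2b_2\inv b_3b_2^{-2}$. By Proposition~\ref{P:LD}(iii), both get the right factor $u^{[m+2]}$. This proves the claim.

It remains to see that~\eqref{E:Larue} fails when $x,y$ are free generators. Put $u'=(u\op v)\op v$. Since $x\sqsubset w$ holds, the left side is $\sqsupset u'\op u\op x$. Since $d\ge1$, we have $y\sqsubset v$, and the right side is
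\[
\sqsupset\ (u\op v)\op(v\op u)=u'\op((u\op v)\op u)\ \sqsupset\ u'\op u\op v\ \sqsupset\ u'\op u\op y .
\]
So the two sides clash.
\end{proof}

\section{Separating loops}\label{S:Sep}

We show that, if $x$ is not degenerate, there is one loop whose images distinguish the elements of $A(x)$. When $x$ is an ordinary braid, the whole section remains valid, with the same proofs, if $\FF$ is replaced with $\FF^0$ and the disks $D_i$ with punctures.

\subsection{Subgroups invariant under the shift}

The lifts of the boundary line to the universal cover of $\Sigma$ are indexed by $\FF$. They are cyclically ordered, and $\Bs$ preserves this order. Call a subgroup of $\FF$ or $\FF^0$ \emph{unlinked} if no four cyclically ordered elements belong alternately to two distinct left cosets.

The subgroups $\partial^M\FF$ and $\Pi_M\,\partial^M\FF\,\Pi_M\inv$ are unlinked. Indeed, consider the lifts of the region to the right of $\theta_M$. A coset consists of those lines whose bottom half-line (respectively, top half-line) lies in a given lift, and the lifts are connected and pairwise disjoint.

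\begin{lemm}\label{L:Pants}
Let $H$ be a non-trivial unlinked subgroup of $\FF^0$.

(i) If $\partial H\subseteq H$, then $t_m$ lies in $H$ for all large $m$.

(ii) If $t_1(\partial H)t_1\inv\subseteq H$, then $\Pi_m\Pi_{m-1}\inv$ lies in $H$ for all large $m$.
\end{lemm}

\begin{proof}
(i) Let $S$ be the strip $\mathbb R\times[-1,1]$ with an open disk removed around each point $(i,0)$, $i\in\ZZ$. Its quotient by the unit translation is a pair of pants. Lift to $S$ a hyperbolic metric with geodesic boundary on this quotient. The right half $S_+$ of $S$ has fundamental group $\FF^0$, with the same cyclic order, and the translation induces $\partial$. Choose $\omega\ne1$ in $H$. For $r\in\ZZ$, let $\gamma_r$ be the $r$th translate of the geodesic arc that represents $\omega$ and is orthogonal to the bottom line at both ends.

In the pair of pants, the bottom circle and the image of $\gamma_0$ form a connected graph carrying a non-cyclic subgroup. Add to a regular neighbourhood of this graph the disks of its complement. The result is an incompressible subsurface that is neither a disk nor an annulus. Hence it carries the whole fundamental group of the pair of pants. Lifting to $S$, we see that the loop around one hole is represented by a path in the union of the bottom line and finitely many arcs $\gamma_r$. After a translation, for $m$ large, $t_m$ is represented by such a path using only arcs $\gamma_r$ with $r\ge0$ that are contained in $S_+$.

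Lift this path to the universal cover, starting on the line $1$. Each lift of $\gamma_r$ joins two lines in the same coset of $H$, since $\partial^r\omega$ lies in $H$. If two such lifts meet, either they have ends on a common line or they join linked pairs of lines. In both cases they determine the same coset. So the lifted path ends on a line of $H$, which means $t_m\in H$.

(ii) Apply (i) after reflecting the strip in its horizontal axis. The reflection inverts each $\Pi_m$, reverses the cyclic order, and conjugates $\partial$ to $\omega\mapsto t_1(\partial\omega)t_1\inv$.
\end{proof}

\subsection{Existence of a separating loop}

Fix $M$ large enough for~\eqref{E:Far}, and put $O=\Ext(\Pi_{M+d})=\langle\Pi_{M+d}\rangle*\partial^{M+d}\FF$.

\begin{lemm}\label{L:Cases}
If $x$ is not degenerate, at least one of the following holds:
\[
\text{(a)}\ \ \textstyle\bigcap_nj^n\FF\ne\{1\};\qquad\qquad\text{(b)}\ \ L\cap O=\{1\}.
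\]
\end{lemm}

\begin{proof}
Assume that both fail. Then $d\ge1$. Write $\Pi$ for $\Pi_M$. To prove that $x$ is degenerate, it suffices by~\eqref{E:Far} to find one $m$ with $e_m\in\partial^M\FF$.

Take a non-trivial element of $L\cap O$. In its reduced expression in $O$, replace $\Pi_{M+d}$ with $e_1j(\Pi)$. This gives its normal form in $Y_1*j\FF$, and the syllables from $j\FF$ have the form $j(\Pi^af\Pi^{-b})$ with $a,b\in\{0,1\}$ and $f\in\partial^M\FF$. There is at least one such syllable. All of them lie in $jL$, since $L$ is $L_1*jL$. So $L$ contains a non-trivial element $\Pi^af\Pi^{-b}$.

If $a\ne b$, then $L$ contains an element $\omega$ of $\Pi\,\partial^M\FF$. In that case $\omega\inv e_1j(\omega)$ lies in $L\cap\partial^M\FF$ by~\eqref{E:Far}. It is non-trivial, as its exponent sum in the $e_i$'s is $1$. So, in every case, $L$ meets $\partial^M\FF$ or $\Pi\,\partial^M\FF\,\Pi\inv$ non-trivially.

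The map $\Xi$ agrees with some $X_n$ on each finite set, so it preserves the cyclic order. Hence the preimages in $\FF^0$ of these two subgroups are unlinked. By~\eqref{E:Far}, they satisfy the invariance conditions (i) and (ii) of Lemma~\ref{L:Pants}, respectively. If the first preimage is non-trivial, we obtain $e_m\in\partial^M\FF$ for $m$ large, and we are done.

Otherwise, there is $m$ such that $P_nP_m\inv$ lies in $\Pi\,\partial^M\FF\,\Pi\inv$ for all $n>m$. This element is $X_n(\Pi_n\Pi_m\inv)$, so it is simple, and Lemma~\ref{L:Sides}(ii) gives $\FF_M\subseteq Y_m*j^n\FF$. Thus the syllables from $j^m\FF$ of any element of $\FF_M$ lie in $j^n\FF$ for all $n$. As (a) fails, we deduce $\FF_M\subseteq Y_m$. Lemma~\ref{L:Sides}(iii), applied to $X_m\inv(\Pi)\in\FF_m$, now gives $j^m\FF\subseteq\Out(\Pi)=\partial^M\FF$. In particular $e_{m+1}$ lies in $\partial^M\FF$.
\end{proof}

\begin{defi}\label{D:Sep}
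An element $z$ of $\FF$ is \emph{separating} if, for all sequences $c,c'$ in $A(x)$, the conjugacy of $j_c(z)$ and $j_{c'}(z)$ implies $c\op x=c'\op x$.
\end{defi}

\begin{prop}\label{P:Sep}
In case (a), $e_1z_0$ is separating for every $z_0\ne1$ in $\bigcap_nj^n\FF$. In case (b), $\Pi_{M+d}$ is separating.
\end{prop}

\begin{proof}
Let $c,c'$ have lengths $k,k'$, and assume that $j_c(z)$ and $j_{c'}(z)$ are conjugate. By Lemma~\ref{L:Iota}, we have to prove $c^0\op1=c'^0\op1$.

(a) For $z=e_1z_0$ and $n$ large, we have $j_c(z)=\Xi(\beta_c(t_{k+1}))\cdot j^k(z_0)$. This is a cyclically reduced word of length two in $Y_n*j^n\FF$. So conjugacy implies $\beta_c(t_{k+1})=\beta_{c'}(t_{k'+1})$, and we conclude using~\eqref{E:Crit} and Lemma~\ref{L:Special}.

(b) For $z=\Pi_{M+d}$, we have $\Ext(j_c(z))=\iota(\beta_c)(Y_k*j^kO)$. Since $L\cap O$ is trivial, the intersection of this group with $L$ is $\iota(\beta_c)(L_k)$. So $\beta_c\inv\beta_{c'}$ maps $\langle t_1,\dots,t_{k'}\rangle$ onto $\langle t_1,\dots,t_k\rangle$. This forces $k=k'$, and the braid $\beta_c\inv\beta_{c'}$ preserves the subdisk cut off by $\theta_k$, up to isotopy. Hence it lies in $B_k\cdot\partial^k\Bi$.

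Write its first factor as $\alpha\alpha'{}\inv$, with $\alpha,\alpha'$ positive in $B_k$. By~\eqref{E:Act}, we have
\[
\Sh(c'^0\cdot\alpha')\in\Sh(c^0\cdot\alpha)\,\partial^k\Bi .
\]
Applying both sides to $t_1$ and using Lemma~\ref{L:Special}, we see that the two sequences have the same first entry. Cancelling it and repeating gives $c^0\cdot\alpha=c'^0\cdot\alpha'$. By~\eqref{E:Act} again, $c^0\op1$ and $c'^0\op1$ are equal.
\end{proof}

\section{Constructing free families}\label{S:Main}

We can now establish the main result.

\begin{prop}\label{P:Main}
For $x$ in $\Bs$, the following are equivalent:

(i) The element $x$ is not degenerate;

(ii) It belongs to a free family with two elements;

(iii) It belongs to an infinite free family.

\noindent If these conditions hold and $x$ lies in $\Bi$, the infinite family can be chosen inside $\Bi$.
\end{prop}

Proposition~\ref{P:Deg} shows that (ii) implies (i), and (iii) clearly implies (ii). By Proposition~\ref{P:Crit} and Lemma~\ref{L:Pair}, the remaining statements follow from Propositions~\ref{P:Push} and~\ref{P:Twist} below, which turn a separating loop into an independent element.

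\subsection{Pushing a small disk}

In $\Bs$ we can use disks that are too small to be seen by the separating loop.

\begin{lemm}\label{L:Letters}
For each $z$ in $\FF$, there is $p$ such that, for all $i\le m$, no letter $t_{i,p,\nu}$ or $t_{i,p+1,\nu}$ occurs in $X_m\inv(z)$. Here $\nu$ may be empty.
\end{lemm}

\begin{proof}
For each $g$ in $\Bs$, there is a finite set of letters such that the image of any letter under $g$ involves at most one letter outside this set. Indeed, this holds for $\s_i^{\pm1}$ and $a_i^{\pm1}$, and it is preserved under products. Let $\Phi$ be such a set for $x\inv$, and let $t'$ be the exceptional letter of $x\inv(t)$, when there is one. If $t'$ is not in $E_1$, put $t^+=\partial\inv t'$.

Consider the forward orbits, under the partial map $t\mapsto t^+$, of the letters of $z$ and of the letters $\partial\inv t$ with $t\in\Phi\setminus E_1$. There are finitely many orbits. We have $X_{m+1}\inv=\partial^m(x\inv)X_m\inv$. By induction, each letter of $X_m\inv(z)$ outside $\FF_m$ is $\partial^mt$ with $t$ in one of the orbits. Each letter in $E_i$, $i\le m$, is $\partial^{i-1}t''$, where $t''$ lies in $\Phi$ or is $t'$ for the last element $t$ of an orbit. So only finitely many letters $t''$ occur, and every large $p$ is suitable.
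\end{proof}

\begin{prop}\label{P:Push}
If $x$ is not degenerate, some element of $\Bs$ is $\ZZ$-independent over $x$.
\end{prop}

\begin{proof}
Let $z$ be separating, and let $p$ be given by Lemma~\ref{L:Letters}. Let $Q_i$ be the normal closure of the letters $t_{i,p,\nu}$. It is the kernel of the map that fills in the punctures of $D_{i,p}$. So it is preserved by each element of $\Bs$ that is \emph{pure}, meaning that it fixes all punctures.

Say that $g$ \emph{pushes $D_{i,p}$ along $\omega$} if $g$ is pure, acts trivially on $\FF/Q_i$, and maps $t_{i,p}$ to $\omega't_{i,p}\,\omega'{}\inv$ for some $\omega'\in\omega Q_i$. Such an element exists for every $\omega$. Indeed, we may delete the letters $t_{i,p,\nu}$ from $\omega$. A suitable product of $a_k$'s then maps $D_{i,p}$ to a disk $D_a$ and maps $\omega$ into $\FF^0$. It remains to take an ordinary pure braid that moves the $a$th strand along the prescribed loop \cite{Bir}.

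Let $\kappa_0$ push $D_{1,p}$ along $x\inv(z)\,t_{1,p+1}\,x\inv(z)\inv$, and put $\kappa=x\kappa_0x\inv$. Consider an equality~\eqref{E:Rel}, and take $n$ large with respect to all its ingredients. For $c$ of length $k$, Lemma~\ref{L:Iota} gives
\[
X_n\inv\kappa_cX_n=\beta_c\cdot\partial^k\bigl(X_{n-k}\inv\kappa X_{n-k}\bigr)\cdot\beta_c\inv .
\]
The element $X_m\inv x$ fixes $E_1$ pointwise for $m\ge1$. So $X_m\inv\kappa X_m$ pushes $D_{1,p}$ along $X_m\inv(z)\,t_{1,p+1}\,X_m\inv(z)\inv$. Next, there are $i_c\le n$ and $f\in\FF^0$ such that $\beta_c(t_{k+1,\nu})=f\,t_{i_c,\nu}f\inv$ holds for all $\nu$. It follows that $X_n\inv\kappa_cX_n$ pushes $D_{i_c,p}$ along
\[
\omega_c=\zeta_c\,t_{i_c,p+1}\,\zeta_c\inv,\qquad\text{with }\ \zeta_c=f\inv\cdot X_n\inv(j_c(z))\cdot f .
\]

We have $X_n\inv(j_c(z))=\beta_c(\partial^k(X_{n-k}\inv(z)))$. By the choice of $p$, the word $\zeta_c$ therefore contains no letter $t_{i,p,\nu}$ or $t_{i,p+1,\nu}$ with $i\le n$. Hence the elements $\omega_c$ that correspond to distinct pairs $(i_c,\zeta_c)$ are freely independent in the free group $\overline\FF=\FF/Q_1\cdots Q_n$. Moreover, $\zeta_c$ determines $c\op x$, because $z$ is separating.

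Now conjugate~\eqref{E:Rel} by $X_n\inv$. The left side acts trivially on $\overline\FF$. The right side becomes an ordinary braid, and ordinary braids of $B_n$ act faithfully on $\overline\FF$. So both sides are trivial, and $w=w'$ holds.

Fix $i\le n$, and pass to the quotient of $\FF$ by all $Q_{i'}$ with $i'\le n$ and $i'\ne i$. The factors with $i_c\ne i$ act trivially there. The other factors conjugate $t_{i,p}$, and their conjugating elements multiply, in reverse order, modulo $Q_i$. The centralizer of $t_{i,p}$ is $\langle t_{i,p}\rangle$, so the product of the corresponding $\omega_c^{\pm1}$ is trivial in $\overline\FF$. Thus each pair $(i_c,\zeta_c)$ occurs with total exponent zero, and the same is true of each element $c\op x$.
\end{proof}

\subsection{Twisting along a curve}

Assume now that $x$ is an ordinary braid and is not degenerate, so that $d=1$. As no small disk is available in $\Bi$, we shall use a high power of a Dehn twist. We work in $\FF^0=L_m*j^m\FF^0$, and we denote by $\TT_m$ the Bass--Serre tree of this splitting.

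We first choose a separating element $z$ of the form $g(\Pi_r)$, with $g\in\Bi$ and $r\ge2$. In case (b), take $z=\Pi_{M+1}$. In case (a), the geodesic arc representing a non-trivial element of $\bigcap_nj^n\FF^0$ lies on the unbounded side of each geodesic arc $P_n$. So does the subdisk it fills, which contains a puncture. Hence we can choose for $z_0$ a simple loop around one puncture, and we take $z=e_1z_0$.

Put $z_c=j_c(z)$. In homology $z_c$ is a sum of $r$ distinct basis vectors. So it is not a proper power, and two conjugates of elements $z_c$, $z_{c'}$ that commute are equal.

\begin{lemm}\label{L:Overlap}
There is a constant $K$ with the following property. For all $c,c'$ and all large $n$, the elements $z_c,z_{c'}$ are hyperbolic in $\TT_n$. If $\omega\ne\omega'$ are conjugate to $z_c$ and $z_{c'}$ respectively, their axes share fewer than $K|\omega|$ edges, where $|\omega|$ is the translation length.
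\end{lemm}

\begin{proof}
Edge stabilizers are trivial, so two hyperbolic elements commute if their axes share more edges than the sum of their translation lengths. In case (a) all translation lengths are $2$, and this proves the lemma.

Consider case (b). The element $z=e_1j(\Pi_M)$ is hyperbolic in every $\TT_m$. Indeed, homology shows that it is not conjugate into $j^m\FF^0$. If it were conjugate into $L_m$, its curve would be disjoint from the arc $P_m$, and $P_m$ would lie in $L\cap O$. As $\iota(\beta_c)$ acts on $\TT_n$ for $n$ large, $z_c$ is hyperbolic too.

Let $\Lambda$ be the set of all $\eta$ such that, for some $m$, the element $j^m(\eta)$ is a syllable of $z$ in $L_m*j^m\FF^0$. We claim that $\Lambda$ is finite. First, $\Lambda$ is included in $\langle t_1,\dots,t_{M+1}\rangle$, because $z$ lies in
\[
\langle t_1,\dots,t_{M+1+m}\rangle=L_m*j^m\langle t_1,\dots,t_{M+1}\rangle .
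\]
Next, for $m\le m'$, the class of $\theta_{M+1+m'-m}$ is $P_{m'-m}\,j^{m'-m}(z)$. So each $\eta$ found at level $m$ gives a syllable $j^{m'}(\eta)$ of this class at level $m'$. Such syllables are represented by the pieces of the pairwise disjoint arcs $\theta_i$ that lie on the unbounded side of $P_{m'}$, once these arcs are in minimal position with $P_{m'}$. Hence every finite subset of $\Lambda$ is represented by pairwise disjoint simple arcs in a disk with $M+1$ punctures. The number of homotopy classes in such a system is bounded, and the claim follows.

Let $\TT$ be the tree of the splitting $\langle e_1\rangle*\cdots*\langle e_n\rangle*j^n\FF^0$, viewed as a line of groups. Its edges have types $1,\dots,n$, and collapsing the edges of type different from $m$ gives $\TT_m$. After applying $\iota(\beta_{c'})\inv$ and a conjugation, we may assume $\omega'=j^l(z)$. Suppose that the axes share $K|\omega|$ edges in $\TT_n$, with $K\ge4$. In $\TT$ they then share a segment $I$ containing $K-1$ periods of $\omega$. Let $m$ be the least type occurring on the axis of $\omega$. Then $I$ contains at least $2(K-1)$ edges of type $m$ and none of smaller type. As $\omega'$ lies in $j^l\FF^0$, we have $m>l$.

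If $m=l+1$, then $\omega'$ has translation length $2$ in $\TT_m$. So $\omega$ and $\omega'$ commute, which is excluded. If $m>l+1$, then $\omega'$ is hyperbolic in $\TT_{m-1}$, and $I$ lies inside one syllable $j^{m-1}(\eta)$ of its cyclic normal form. Here $\eta$ is a product of at most two elements of $\Lambda$. The number of edges of type $m$ in $I$ is then at most $2$ plus twice the length of $\eta$ in $L_1*j\FF^0$. Since $\Lambda$ is finite, this bounds $K$ independently of $c$, $c'$ and $n$.
\end{proof}

We recall what we need from small cancellation theory over free products; see \cite[Section~V.9]{LS} and \cite[Section~2]{MS}. Let $z_1,\dots,z_q$ be elements of a free product of two free groups. Assume that none is a proper power, that none is conjugate to another or to the inverse of another, and that the relators $z_a^N$ satisfy $C'(1/6)$. Let $\NN$ be their normal closure and $G$ the quotient. Then both factors embed in $G$, so $\NN$ acts freely on the Bass--Serre tree. The quotient graph is the $1$-skeleton of a contractible $C'(1/6)$ complex, with one polygon for each $\NN$-orbit of axes of conjugates of the $z_a$'s. The boundaries of the polygons form a basis of the first homology of the graph. In other words, we have
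\begin{equation}\label{E:Module}
\NN\ab=\textstyle\bigoplus_a\ZZ[G/\langle z_a\rangle],
\end{equation}
where $z_a^N$ corresponds to the trivial coset of the $a$th summand.

\begin{prop}\label{P:Twist}
If $x$ is an ordinary braid that is not degenerate, some element of $\Bi$ is $\ZZ/2$-independent over $x$.
\end{prop}

\begin{proof}
Put $N=6K+12$, and let $\kappa$ be the $2N$th power of the Dehn twist along $z$. Then $\kappa_c$ is the $2N$th power of the twist along $z_c$. In a suitable basis of $\FF^0$, the element $z_c$ is the product of the first $r$ basis elements, and $\kappa_c$ conjugates these by $z_c^{\pm2N}$ and fixes the others.

Consider an equality~\eqref{E:Rel}, and take $n$ large. Choose one representative of each conjugacy class of elements $z_c$ that occurs. By Lemma~\ref{L:Overlap}, their $N$th powers satisfy $C'(1/6)$ over $L_n*j^n\FF^0$. Let $\NN$ and $G$ be as above, and let $\Gamma$ be the group generated by the $\kappa_c$'s that occur. The group $\Gamma$ acts trivially on $G$, and $L_n$ embeds in $G$. The right side of~\eqref{E:Rel} is $\iota(\beta)$ for some $\beta$ in $B_n$, and it acts trivially on $L_n$. So $\beta=1$ and $w=w'$ hold.

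For $\gamma$ in $\Gamma$ and $\omega$ in $\FF^0$, the element $\gamma(\omega)\omega\inv$ lies in the normal closure of the $z_c^{2N}$'s. So its class lies in $2\NN\ab$. In particular, $\Gamma$ acts trivially on $\NN\ab/2\NN\ab$, hence on $2\NN\ab/4\NN\ab$. Let $\tau_\gamma(\omega)$ be the class of $\gamma(\omega)\omega\inv$ in the latter group. The equality
\[
\gamma\gamma'(\omega)\omega\inv=\gamma\bigl(\gamma'(\omega)\omega\inv\bigr)\cdot\gamma(\omega)\omega\inv
\]
gives $\tau_{\gamma\gamma'}=\tau_\gamma+\tau_{\gamma'}$, as for Johnson's homomorphism.

The map $\tau_{\kappa_c}$ takes its values in the summand of~\eqref{E:Module} attached to $z_c$, and it is not zero. Indeed, for $\omega$ the first element of the basis above, its value is $2([1]-[\omega])$. The cosets $[1]$ and $[\omega]$ of $\langle z_c\rangle$ are distinct, as we see in the quotient $H_1(\FF^0;\ZZ/N)$ of $G$, using $r\ge2$.

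Since the left side of~\eqref{E:Rel} is trivial, each conjugacy class of elements $z_c$ must occur in it an even number of times. As $z$ is separating, so does each element $c\op x$.
\end{proof}

This completes the proof of Proposition~\ref{P:Main}.

\section{Complements}

\subsection{The augmented structure}

Adding the second operation creates no new relation. For a family with one element, the next statement is the main result of \cite{Dhj}.

\begin{prop}\label{P:ALD}
A subset of $\Bs$ is a free family if and only if it freely generates an ALD-system. In particular, Proposition~\ref{P:Main} holds for ALD-systems as well, and the braids $\s_1^{4i-1}$ freely generate an ALD-system of infinite rank.
\end{prop}

\begin{proof}
By \cite[Section~1]{Dhj}, ALD-equivalent $\op$-terms are LD-equivalent, so the condition is sufficient. By the same reference, every term in $\op$ and $\circ$ is ALD-equivalent to a term obtained by substituting $\op$-terms $T_1,\dots,T_p$ into a $\circ$-term. By \cite[Section~3]{Dhe}, its value is $\Sh(c)f$, where $c$ is the sequence of the values of the $T_i$'s, and $f$ is an element of $F$ that determines the $\circ$-term.

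Assume that two such terms have the same value $\Sh(c)f=\Sh(c')f'$ on a free family. Let $y$ belong to the family. Applying $\op\,y$ on the right gives $c\op y=c'\op y$. By freeness, the corresponding $\op$-terms have a common expansion. An expansion step on the rightmost branch is the action of some $\s_i$, and every other step takes place inside one entry. So $c$ and $c'$ have the same length, and $c\cdot\alpha=c'\cdot\alpha'$ holds for some positive braids $\alpha,\alpha'$.

By~\eqref{E:Act} we obtain $\alpha\inv f=\alpha'{}\inv f'$. As $\Bi\cap F$ is trivial, this gives $\alpha=\alpha'$ and $f=f'$. Left cancellativity then gives $c=c'$. So the two $\circ$-terms coincide, and the substituted $\op$-terms are pairwise LD-equivalent.
\end{proof}

\subsection{The word problem}

Proposition~\ref{P:Two} reduces the word problem of LD, in any number of variables, to that of ordinary braids. The bounds recorded in \cite{Dhj} are exponential for one variable and doubly exponential in general. If random bits are allowed, one can do much better.

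\begin{coro}
LD-equivalence of terms can be tested in randomized polynomial time, with errors occurring only on inequivalent terms.
\end{coro}

\begin{proof}
Given two terms with $n$ leaves in total, evaluate $\xi_i$ at $\s_1^{4i-1}$ for $i\le n$. The values lie in $B_{n+2}$, on which the Lawrence--Krammer representation is faithful \cite{Big,Kra}. For each subterm, with value $\beta$, and each $k$ not exceeding the depth at which it occurs, compute recursively the matrices of $\partial^k\beta^{\pm1}$. This takes polynomially many matrix products. So we have to test the equality of Laurent polynomials given by arithmetic circuits of polynomial size. This can be done as stated, by evaluating at random points modulo a random prime \cite{IM}.
\end{proof}

\subsection{Further questions}

Proposition~\ref{P:Main} determines the elements that occur in free families, but it does not describe all free families. By Example~\ref{X:Powers}, a positive answer to the following question would do so inside $B_2$.

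\begin{ques}
Do the braids $\s_1^m$ with $m\ne0,1$ form a free family?
\end{ques}

\begin{ques}
Is it decidable whether two given braids form a free pair?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Big} S. Bigelow, {\it Braid groups are linear}, J. Amer. Math. Soc. {\bf 14} (2001) 471--486.

\bibitem{Bir} J. Birman, {\it Braids, Links, and Mapping Class Groups}, Annals of Math. Studies 82, Princeton Univ. Press (1974).

\bibitem{Bri} M. Brin, {\it The algebra of strand splitting. I. A braided version of Thompson's group $V$}, J. Group Theory {\bf 10} (2007) 757--788.

\bibitem{BCM} A. Brooke-Taylor, S. Cramer \& S. Miller Edwards, {\it A free two-generated left distributive algebra of elementary embeddings}, arXiv:2508.02244.

\bibitem{CrP} J. Crisp \& L. Paris, {\it Representations of the braid group by automorphisms of groups, invariants of links, and Garside groups}, Pacific J. Math. {\bf 221} (2005) 1--27.

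\bibitem{Dfb} P. Dehornoy, {\it Braid groups and left distributive operations}, Trans. Amer. Math. Soc. {\bf 345} (1994) 115--150.

\bibitem{Dfn} P. Dehornoy, {\it Construction of self-distributive operations and charged braids}, Internat. J. Algebra Comput. {\bf 10} (2000) 173--190.

\bibitem{Dgd} P. Dehornoy, {\it Braids and Self-Distributivity}, Progress in Math. 192, Birkh\"auser (2000).

\bibitem{Dhe} P. Dehornoy, {\it The group of parenthesized braids}, Adv. Math. {\bf 205} (2006) 354--409; section numbers refer to arXiv:math/0407097.

\bibitem{Dhk} P. Dehornoy, {\it Using shifted conjugacy in braid-based cryptography}, Contemp. Math. {\bf 418} (2006) 65--73; arXiv:cs/0609091.

\bibitem{Dhj} P. Dehornoy, {\it Free augmented LD-systems}, J. Algebra Appl. {\bf 6} (2007) 173--187; arXiv:math/0507196.

\bibitem{Dja} P. Dehornoy, {\it The braid shelf}, arXiv:1711.09794.

\bibitem{DKM} A. Dr\'apal, T. Kepka \& M. Mus\'{\i}lek, {\it Group conjugation has non-trivial LD-identities}, Comment. Math. Univ. Carolin. {\bf 35} (1994) 219--222.

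\bibitem{FM} B. Farb \& D. Margalit, {\it A Primer on Mapping Class Groups}, Princeton Univ. Press (2012).

\bibitem{IM} O. Ibarra \& S. Moran, {\it Probabilistic algorithms for deciding equivalence of straight-line programs}, J. ACM {\bf 30} (1983) 217--228.

\bibitem{Kra} D. Krammer, {\it Braid groups are linear}, Ann. of Math. {\bf 155} (2002) 131--156.

\bibitem{Lra} D. Larue, {\it On braid words and irreflexivity}, Algebra Universalis {\bf 31} (1994) 104--112.

\bibitem{Lrb} D. Larue, {\it Left-distributive and left-distributive idempotent algebras}, PhD thesis, University of Colorado, Boulder (1994).

\bibitem{LS} R. Lyndon \& P. Schupp, {\it Combinatorial Group Theory}, Springer (1977).

\bibitem{MS} A. Martin \& M. Steenbock, {\it A combination theorem for cubulation in small cancellation theory over free products}, Ann. Inst. Fourier {\bf 67} (2017) 1613--1670.

\end{thebibliography}

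\end{document}
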